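\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\title{Tangent flows and the annular spectrum for the parabolic Bernoulli problem: shorter proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Munoz and Zhao proved that Type I singularities of the parabolic Bernoulli problem are modeled on self-shrinkers, and determined the sign of every eigenvalue of the linearization at the annular self-shrinker. Their second result uses sharp estimates for the radii and a computer verification in dimensions $2\le n\le4000$. We give simpler proofs of both theorems. For the first, we pass to the limit in the distance to the zero set and apply the strong maximum principle. For the second, a reflection argument and a rearrangement inequality settle the borderline mode for all $n\ge9$, and explicit supersolutions settle it for $n\le8$. The remaining arithmetic can be done on a pocket calculator.
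\end{abstract}

\section{Introduction}

The parabolic Bernoulli problem
\begin{equation}\tag{B}\label{B}
u_t=\Delta u\quad\text{in }\{u>0\},\qquad |\nabla u|=1\quad\text{on }\Gamma_t:=\partial\{u(t,\cdot)>0\}
\end{equation}
models flame fronts. Weak solutions were constructed by Caffarelli and V\'azquez \cite{CV}. Weiss \cite{W99,W03} developed the monotonicity formula and the blow-up theory, and Andersson and Weiss \cite{AW} proved that flat free boundaries are regular. The formation of singularities from classical solutions was analyzed recently by Liu, Munoz and Zhao \cite{LMZ}, whose setting we adopt.

Let $u\ge0$ be a classical solution on $[-T_0,0)\times\RR^n$ with $|\nabla u|\le L$. Thus the free boundary is a regular hypersurface, $u$ vanishes on one side of it, and $u$ is smooth up to it from the other. The origin is \emph{singular} if $u$ does not remain classical near $x=0$ up to $t=0$. It is of \emph{Type I} if, in addition,
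\begin{equation}\label{typeI}
|D^2u|\le C_s/\sqrt{-t}\quad\text{in }\{u>0\}\cap Q_r^-,\qquad Q_r^-:=[-r^2,0)\times B_r,
\end{equation}
for some $r>0$. The function $\sqrt{-t}\,\phi(x/\sqrt{-t})$ solves \eqref{B} when
\begin{equation}\tag{P}\label{P}
\Delta\phi-\tfrac12y\cdot\nabla\phi+\tfrac12\phi=0\quad\text{in }\{\phi>0\},\qquad|\nabla\phi|=1\quad\text{on }\partial\{\phi>0\}.
\end{equation}
The boundary condition is understood as a limit from the positive side. Write $d\gamma=(4\pi)^{-n/2}e^{-|y|^2/4}dy$, and let $\theta(r)$ be the averaged Weiss energy \eqref{theta}. The basic result of \cite{LMZ} is the following.

\begin{theorem}[Tangent flows]\label{thm:flow}
Let the origin be a Type I singular point. Every sequence $\lambda_j\to0$ has a subsequence along which
\[
\lambda_j^{-1}u(\lambda_j^2t,\lambda_jx)\longrightarrow\sqrt{-t}\,\phi(x/\sqrt{-t})\quad\text{locally uniformly in }(-\infty,0)\times\RR^n,
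\]
where $\phi\not\equiv0$ solves \eqref{P}. Moreover $|D^2\phi|\le C_s$ in $\{\phi>0\}$, the set $\partial\{\phi>0\}$ is locally a finite union of $C^{1,1}$ hypersurfaces, and $\gamma(\{\phi>0\})=\theta(0+)\in(\frac12,1]$.
\end{theorem}

For $n\ge2$, problem \eqref{P} has a radial solution $\phi_A$ whose positivity set is an annulus $A=\{r_-<|y|<r_+\}$. It was constructed by Galaktionov, Hulshof and V\'azquez \cite{GHV} and shown to be unique in \cite{LMZ}. By the theory of Brauner, Hulshof and Lunardi \cite{BHL}, its stability is governed by
\begin{equation}\label{lin}
\Delta v-\tfrac12y\cdot\nabla v+\tfrac12v=\lambda v\quad\text{in }A,\qquad \partial_\nu v=(\partial_\nu^2\phi_A)\,v\quad\text{on }\partial A,
\end{equation}
with $\nu$ the inner normal. Let $\lambda_{\ell,1}>\lambda_{\ell,2}>\cdots$ be the eigenvalues belonging to spherical harmonics of degree $\ell$. The hardest result of \cite{LMZ} gives their signs.

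\begin{theorem}[Spectrum of the annulus]\label{thm:spec}
For every $n\ge2$, the eigenvalues $\lambda_{\ell,k}$ satisfy
\[
\begin{array}{c|c|c|c|c|c}
&\ell=0&\ell=1&\ell=2&\ell=3&\ell\ge4\\\hline
k=1&>1&1&>0&>0&<0\\
k=2&1&\frac12&<0&<0&<0\\
k\ge3&<0&<0&<0&<0&<0
\end{array}
\]
\end{theorem}

We know of no earlier proof of either theorem other than that of \cite{LMZ}. We prove both in full and assume no result of that paper. Its other theorems (subcritical rigidity, radial classification, sharp radii, uniqueness of tangent flows) are neither used nor reproved here.

\subsection{Main ideas of the proofs}

In Theorem \ref{thm:flow} the issue is convergence of the positivity sets. As in \cite{LMZ}, the Hessian bound makes the solution nondegenerate next to the free boundary. We combine this with the convergence of the distance to the zero set and the strong maximum principle. This replaces the perimeter bounds, tube estimates and selection of good times in \cite{LMZ}. The bound $\theta(0+)\ge\frac12$ is the Gaussian Faber--Krahn inequality. We exclude equality by White's compactness argument \cite{Wh}, so the flatness theory of \cite{AW} is not needed.

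Theorem \ref{thm:spec} reduces to $\lambda_{2,2}<0$, $\lambda_{4,1}<0$ and $\lambda_{3,1}>0$. The reductions in Section \ref{sec:spec} are streamlined versions of those in \cite{LMZ}. In particular, the explicit solutions for $\ell\le3$, the form of the supersolution for $\ell=4$, and the idea of combining a product bound with a trial function all come from there.

What is new is the way the annulus is located. We reflect the profile about its middle, in the spirit of Alexandrov's method, but in a coordinate that we are free to choose (Lemma \ref{lem:reflect}). One choice gives the product bound needed for $\ell=4$. Another, suggested by the cube-root transformation of Wilson and Hilferty \cite{WH}, makes the equation almost symmetric and shows that the annulus is displaced outward. Together with a width bound from rearrangement, this proves $\lambda_{3,1}>0$ for $n\ge9$. For $n\le8$ it is enough to bound the outer radius from below, which takes one test function and a table of seven rows.

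\section{Preliminaries}

\subsection{The monotonicity formula}

For $z=(t_0,x_0)$ with $t_0\le0$, the function $v_z(s,y)=e^{s/2}u(t_0-e^{-s},x_0+e^{-s/2}y)$ solves
\begin{equation}\tag{E}\label{E}
v_s=\Delta v-\tfrac12y\cdot\nabla v+\tfrac12v\quad\text{in }\{v>0\},\qquad|\nabla v|=1\quad\text{on the free boundary}.
\end{equation}
Set $\mathcal E(f)=\int(|\nabla f|^2+\chi_{\{f>0\}}-\frac12f^2)\,d\gamma$ and $W_z(s)=\mathcal E(v_z(s,\cdot))$. Then
\begin{equation}\label{theta}
\theta(r):=\frac1{3r^2}\int_{r^2}^{4r^2}W_{(0,0)}(-\log\tau)\,d\tau .
\end{equation}
We use Weiss's formula \cite{W99} in the form
\begin{equation}\label{mono}
\int_{s_1}^{s_2}\!\!\int|\partial_sv_z|^2\,d\gamma\,ds\le W_z(s_1)-W_z(s_2).
\end{equation}
To verify it, insert a cutoff $\eta(y)^2$ in $\mathcal E$ and differentiate. The free boundary has outward velocity $v_s$, so the boundary terms cancel. What remains is
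\[
-2\int v_s^2\eta^2\,d\gamma-4\int v_s\eta\,\nabla v\cdot\nabla\eta\,d\gamma\le-\int v_s^2\eta^2\,d\gamma+4L^2\int|\nabla\eta|^2d\gamma .
\]
Now let $\eta\uparrow1$. If $t_0<0$ and $x_0\in\Gamma_{t_0}$, then $v_z$ tends to a half-plane solution $(y\cdot e)_+$, so $W_z(\infty)=\frac12$.

We also use the \emph{Gaussian Faber--Krahn inequality} \cite{Eh,CK}. Among open sets of given Gaussian measure, half-spaces minimize the lowest Dirichlet eigenvalue of $-\Delta+\frac12y\cdot\nabla$, and up to null sets they are the only minimizers. For half-spaces this eigenvalue is strictly decreasing in the measure. At measure $\frac12$ it equals $\frac12$, with eigenfunction $(y\cdot e)_+$.

\subsection{Consequences of a Hessian bound}

By \eqref{B}, the free boundary has curvature at most $|D^2u|$ and speed $|u_t|\le n|D^2u|$.

\begin{lemma}\label{lem:ball}
Let $f$ be a time slice of a classical solution, $p\in\partial\{f>0\}$ and $e=\nabla f(p)$. If $|D^2f|\le K$ in $\{f>0\}\cap B_{2/K}(p)$, then
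\[
f(y)\ge e\cdot(y-p)-\tfrac K2|y-p|^2\quad\text{for all }y.
\]
In particular $f>0$ in the ball $B_{1/K}(p+e/K)$.
\end{lemma}

\begin{proof}
The right side is positive only in that ball. On a ray from $p$ into the ball, $f$ is initially positive, and Taylor's formula gives the inequality up to the first zero of $f$. Hence that zero does not lie in the ball.
\end{proof}

\begin{lemma}\label{lem:schauder}
Let $p\in\Gamma_{t_0}$, and let $|D^2u|\le K$ in the positivity set within a backward cylinder of fixed size at $(t_0,p)$. In a smaller cylinder, the sheet of the free boundary through $p$ is a graph. This graph, and $u$ on a collar on its positive side, are bounded in parabolic $C^{2+\alpha}$. All sizes and bounds depend only on $n$, $K$ and the given cylinder.
\end{lemma}

\begin{proof}
We use the hodograph transform \cite{KN}. Let $\nabla u(t_0,p)=e_n$. Since $D^2u$ and $u_t$ are bounded, $\nabla u$ is Lipschitz in the parabolic metric on the collar, so $\partial_nu\ge\frac12$ there. Solving $u=z$ for $x_n=h(t,x',z)$ gives
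\[
h_t=a^{ij}(Dh)h_{ij}\quad(z>0),\qquad h_z=\sqrt{1+|D'h|^2}\quad(z=0).
\]
The equation is uniformly parabolic, $D^2h$ is bounded, and $Dh$ is parabolically Lipschitz.

A difference quotient $\psi$ of $h$ in $x'$ therefore has $\psi_t-a^{ij}\psi_{ij}$ bounded and $\psi_z=\beta\cdot D'\psi$ on $z=0$, with parabolically Lipschitz $a^{ij}$ and $\beta$. The linear $L^p$ estimate for oblique problems \cite{Li,We} bounds such a $\psi$ locally in $W^{2,1}_p$ for every $p<\infty$. So $D'h\in C^{1+\alpha}$. Thus $h$ solves a linear equation with H\"older coefficients and Neumann data in $C^{1+\alpha}$, and the Schauder estimate \cite{Li} gives $h\in C^{2+\alpha}$.
\end{proof}

\section{Blow-up analysis}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Let $v_j$ be classical solutions of \eqref{E} on $I\times\RR^n$, where $I$ is a compact interval, and let $|\nabla v_j|\le L$. Suppose that $|D^2v_j|\le K$ in $\{v_j>0\}\cap B_{R_j}$ with $R_j\to\infty$, that the free boundaries meet a fixed ball at all times, and that $\int_I\int|\partial_sv_j|^2d\gamma\,ds\to0$.

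Then a subsequence converges locally uniformly to a solution $\phi\not\equiv0$ of \eqref{P}, with $|D^2\phi|\le K$ in $\Omega=\{\phi>0\}$. The set $\partial\Omega$ is locally a finite union of $C^{1,1}$ hypersurfaces, and $\mathcal E(v_j(s,\cdot))\to\gamma(\Omega)$ for interior $s\in I$. Finally $\gamma(\Omega)\ge\frac12$, with equality only if $\phi=(y\cdot e)_+$ for a unit vector $e$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The positivity set.} Let $d_j(s,y)=\dist(y,\{v_j(s,\cdot)=0\})$. Then $v_j\le Ld_j\le C(1+|y|)$. By \eqref{E}, $\partial_sv_j$ is locally bounded, and hence so is the speed of the free boundary. So $v_j$ and $d_j$ are locally uniformly Lipschitz in $(s,y)$. Along a subsequence $v_j\to\phi$ and $d_j\to d$, where $\phi\le Ld$ and $\phi$ is independent of $s$. On the open set $\{d>0\}$ the convergence $v_j\to\phi$ is locally smooth, so the equation in \eqref{P} and the bound $|D^2\phi|\le K$ hold there.

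Fix an interior time $s$ and a point $y$ with $d(s,y)>0$. Let $p_j$ be a zero of $v_j(s,\cdot)$ nearest to $y$. The inner normal at $p_j$ points at $y$. By Lemma \ref{lem:ball}, $\phi$ does not vanish identically in $B_{d(s,y)}(y)$, so $\phi(y)>0$ by the strong maximum principle. Therefore
\[
\{d(s,\cdot)>0\}=\Omega .
\]
Integrating the Hessian from $p_j$ to $y$ gives $\bigl||\nabla v_j|-1\bigr|\le Kd_j$. In the limit this is the Bernoulli condition.

\textbf{Step 2. The free boundary.} Let $\Sigma_j=\partial\{v_j(s,\cdot)>0\}$. Limits of points of $\Sigma_j$ lie on $\partial\Omega$ by Lemma \ref{lem:ball}; in particular $\phi\not\equiv0$. Conversely, every $p\in\partial\Omega$ is such a limit, because $d_j(s,p)\to0$ while $v_j$ is eventually positive at nearby points.

By the curvature bound, each $p\in\Sigma_j$ is the center of a piece of $\Sigma_j$ that is a graph over its tangent plane, with uniform size and $C^{1,1}$ norm. Let $q\in\Sigma_j$ be close to $p$, with inner normal close to the normal $e$ at $p$. The line $q+\RR e$ meets the graph at a nearby point $q'$. If $q'\ne q$, the higher of these two points lies in the ball of Lemma \ref{lem:ball} attached to the lower one, which is impossible. So $q$ lies on the graph.

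Cover the sphere of normals by finitely many small caps. We conclude that, in a ball of small fixed radius, $\Sigma_j$ is a union of a bounded number of such graphs. By Arzel\`a--Ascoli, the same holds for $\partial\Omega$.

\textbf{Step 3. The energy.} In $\Omega$ we have $\nabla v_j\to\nabla\phi$. Near a point outside $\overline\Omega$, the set $\Sigma_j$ is eventually absent and $d_j\to0$, so $v_j(s,\cdot)$ eventually vanishes. Since $\partial\Omega$ is null, dominated convergence gives $\mathcal E(v_j(s,\cdot))\to\mathcal E(\phi)$. Testing \eqref{P} with $\phi$ gives $\int|\nabla\phi|^2d\gamma=\frac12\int\phi^2d\gamma$. Hence $\mathcal E(\phi)=\gamma(\Omega)$, and the lowest Dirichlet eigenvalue of $\Omega$ is at most $\frac12$. The last assertion follows from the Faber--Krahn inequality and the Bernoulli condition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}

\textbf{Step 1. Existence of the limit.} Free boundary points accumulate at the origin. Otherwise $u$ would be zero, or positive and caloric, in some $Q_r^-$, and the origin would not be singular. Following these points backward in time and using \eqref{typeI}, we get $\dist(0,\Gamma_t)\le2nC_s\sqrt{-t}$ for small $|t|$.

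Thus $v=v_{(0,0)}$ satisfies $v\le C(1+|y|)$, and $W_{(0,0)}$ decreases to a finite limit, which is $\theta(0+)$. By \eqref{mono}, Proposition \ref{prop:compact} applies to $v(s-2\log\lambda_j,y)$ on every compact interval. A diagonal argument gives all assertions except that $\theta(0+)\ne\frac12$.

Suppose from now on that $\theta(0+)=\frac12$, so that every tangent flow is a half-plane solution. We show that the origin is not singular.

\textbf{Step 2. The Hessian is bounded near the origin.} If it is not, there are points $(t_k,x_k)\to(0,0)$ in $\{u>0\}$ with $M_k=|D^2u(t_k,x_k)|\ge k^2$ such that $|D^2u|\le2M_k$ in the backward cylinder of radius $k/M_k$ at $(t_k,x_k)$. To find them, start at a point of $Q^-_{1/k}$ where $|D^2u|\ge k^2$, and move to a violating point as long as there is one. The steps are summable and time does not increase, so the process stops.

By interior estimates and the speed bound, a point $p_k\in\Gamma_{t_k}$ nearest to $x_k$ satisfies $|p_k-x_k|\le C/M_k$. Put $z_k=(t_k,p_k)$. For fixed $s$ and $S$ and large $k$, monotonicity gives
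\[
\tfrac12\le W_{z_k}(s+2\log M_k)\le W_{z_k}(S).
\]
The right side tends to $W_{(0,0)}(S)$ as $k\to\infty$, and this tends to $\frac12$ as $S\to\infty$. So \eqref{mono} and Proposition \ref{prop:compact} apply to $v_{z_k}(s+2\log M_k,y)$, and give along a subsequence
\[
u_k(t,x):=M_k\,u(t_k+t/M_k^2,\;p_k+x/M_k)\longrightarrow(x\cdot e)_+ .
\]
The convergence holds up to $t=0$, since $|\partial_tu_k|\le2n$. But $|D^2u_k(0,\cdot)|=1$ at a point of a fixed bounded set. By Lemma \ref{lem:schauder} and interior estimates, there is a nearby ball of fixed radius in $\{u_k(0,\cdot)>0\}$ on which $|D^2u_k(0,\cdot)|\ge\frac12$ and $D^2u_k(0,\cdot)$ is equicontinuous. This is incompatible with the limit.

\textbf{Step 3. There is only one sheet.} Now $|D^2u|\le K$ near the origin, so $u$ extends to $t=0$ with $|u(t,\cdot)-u(0,\cdot)|\le nK|t|$ there. Fix a tangent flow $(x\cdot e)_+$. Let $e'$ be any limit of inner normals at free boundary points tending to the origin. Lemma \ref{lem:ball} gives $u(0,x)\ge e'\cdot x-\frac K2|x|^2$. After blowing up, $(x\cdot e)_+\ge e'\cdot x$, so $e'=e$.

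Hence all normals in a small cylinder $Q_r^-$ are close to $e$. Each line parallel to $e$ crosses the free boundary at most once there, so the free boundary is a single graph. By Lemma \ref{lem:schauder}, $u$ remains classical up to $t=0$. This contradiction completes the proof.\qed

\section{The spectrum of the annular self-shrinker}\label{sec:spec}

From here on, $t=r/\sqrt2$ denotes the scaled radius. Put
\[
N=n-1,\qquad \varrho=t^Ne^{-t^2/2},\qquad \xi=-\frac{\varrho'}{\varrho}=t-\frac Nt,\qquad \cL f=f''-\xi f'+f .
\]
With $a=r_-/\sqrt2$, $b=r_+/\sqrt2$ and $y(t)=\phi_A(\sqrt2\,t)/\sqrt2$, we have
\[
\cL y=0\ \text{ and }\ y>0\ \text{ in }(a,b),\qquad y(a)=y(b)=0,\qquad y'(a)=1=-y'(b).
\]
Nothing else about the annulus will be used. For any $f$, the function $w=\varrho f$ satisfies
\begin{equation}\label{green}
\varrho\,\cL f=w''+\xi w'+\Bigl(2+\frac N{t^2}\Bigr)w,\qquad w(a)+w(b)=\int_a^b\varrho\,y\,\cL f\,dt .
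\end{equation}

Since $(y'^2+y^2)'=2\xi y'^2$ has integral zero, $\xi$ changes sign in $(a,b)$. The function $f=n-t^2$ satisfies $\cL f=-f$, so \eqref{green} rules out $b^2\le n$. Thus
\begin{equation}\label{contain}
a^2<N,\qquad b^2>N+1 .
\end{equation}

In degree $\ell$, problem \eqref{lin} reads $\cL\psi=\bigl(2\lambda+\ell(\ell+N-1)t^{-2}\bigr)\psi$, with $\psi'=\xi\psi$ at $a$ and $b$. For $\zeta=\varrho\psi$ it becomes
\begin{equation}\label{neu}
\zeta''+\xi\zeta'+Q_\ell\,\zeta=2\lambda\zeta,\qquad\zeta'(a)=\zeta'(b)=0,\qquad Q_\ell=2-\frac{(\ell-1)(N+\ell)}{t^2}.
\end{equation}
The associated quadratic form is $\mathcal Q_\ell[\zeta]=\int_a^b(Q_\ell\zeta^2-\zeta'^2)\varrho^{-1}dt$. In particular $\lambda_{\ell,k}$ decreases with $\ell$. By Sturm's theorem, the $k$th eigenfunction has $k-1$ interior zeros.

\subsection{Explicit modes}

\begin{lemma}\label{lem:explicit}
We have $\lambda_{\ell,k}<0$ for $k\ge3$. Also $\lambda_{1,1}=\lambda_{0,2}=1$ and $\lambda_{1,2}=\frac12$.
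\end{lemma}

\begin{proof}
If $k\ge3$, we may take $\psi>0$ between two consecutive interior zeros. Over that interval $\int\varrho y\cL\psi=[\varrho y\psi']<0$, which forces $\lambda<0$.

The functions $\zeta=1$, $\varrho y'$ and $\varrho(y-ty')$ have derivatives $0$, $-\varrho y$ and $N\varrho y/t$. They solve \eqref{neu} with $(\ell,\lambda)=(1,1)$, $(1,\frac12)$ and $(0,1)$, respectively. The first is positive, so it has $k=1$. The other two change sign and have $\lambda>0$, so they have $k=2$.
\end{proof}

\subsection{The negative eigenvalues $\lambda_{2,2}$ and $\lambda_{4,1}$}

\begin{lemma}\label{lem:22}
$\lambda_{2,2}<0$.
\end{lemma}

\begin{proof}
For $h=y+ny'/t$, the equation $\cL y=0$ gives $\cL h=2nh/t^2$ and $(t^nh)'=(n+1)t^ny'$. Every critical point of $y$ is a strict maximum, so $t^nh$ first increases and then decreases. As $h(a)>0>h(b)$, it has exactly one zero. The function $Z=\varrho h$ satisfies $Z''+\xi Z'+Q_2Z=0$. At both endpoints $Z'=\varrho(1-n/t^2)y'$, which is negative by \eqref{contain}.

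Let $\zeta$ be the second eigenfunction, with zero $t_*$. On one of the intervals $(a,t_*)$ and $(t_*,b)$, the function $Z$ has no zero. Give $\zeta$ the sign of $Z$ there. In either case $(Z\zeta'-\zeta Z')/\varrho$ is strictly larger at the left end of the interval than at the right end. Its derivative is $2\lambda_{2,2}Z\zeta/\varrho$, so $\lambda_{2,2}<0$.
\end{proof}

\begin{proposition}\label{prop:41}
$\lambda_{4,1}<0$.
\end{proposition}

\begin{proof}
If $b^2\le\frac32(N+4)$, then $Q_4<0$ in $(a,b)$ and we are done. Otherwise put $\alpha=N/b$. By Lemma \ref{lem:upper}, $a<\alpha$ and $(b-\alpha)^2<\frac{15}2$. Let $q=(t-\alpha)(b-t)$, and set $\omega=2q/(3t)$ on $[\alpha,b]$ and $\omega=0$ on $[a,\alpha]$. Integrating $(\omega\zeta^2/\varrho)'$ gives
\[
\mathcal Q_4[\zeta]=\int_a^b\bigl(F\zeta^2-(\zeta'-\omega\zeta)^2\bigr)\varrho^{-1}dt,\qquad F=\omega'+\omega^2+\xi\omega+Q_4 .
\]
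On $(a,\alpha)$ we have $F=Q_4<0$. On $(\alpha,b)$ we use $N=t^2+tq'-q$ and $q'^2<\frac{15}2-4q$, and complete the square in $t$:
\begin{align*}
t^2F&=-t^2-\frac{7+2q}3\,tq'+\frac{10}9q^2+\frac73q-12\\
&\le\frac{(7+2q)^2(15-8q)}{72}+\frac{10}9q^2+\frac73q-12=-\frac{32q^3+84q^2-196q+129}{72}.
\end{align*}
This is negative, because $q\ge0$ and $196^2<4\cdot84\cdot129$.
\end{proof}

\subsection{The positive eigenvalue $\lambda_{3,1}$}

Define the moment
\begin{equation}\label{Phi}
\Phi(t)=\int_0^t(\tau^2-N-3)\,\tau^4\varrho\,d\tau=2\int_0^t\tau^4\varrho\,d\tau-t^5\varrho(t).
\end{equation}
It decreases from $0$ on $(0,\sqrt{N+3})$ and increases afterwards.

\begin{proposition}\label{prop:31}
$\lambda_{3,1}>0$.
\end{proposition}

\begin{proof}
Since $\partial^2+\xi\partial+Q_3=(\partial+\xi-2/t)(\partial+2/t)$, this operator annihilates the positive function
\[
\zeta=\frac1{t^2}\Bigl(\frac12a^5\varrho(a)+\int_a^t\tau^4\varrho\,d\tau\Bigr),\qquad\text{for which}\quad\zeta'=\frac{\Phi(a)-\Phi(t)}{t^3}.
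\]
Hence
\[
\mathcal Q_3[\zeta]=-\Bigl[\frac{\zeta\zeta'}{\varrho}\Bigr]_a^b=\frac{\zeta(b)\,(\Phi(b)-\Phi(a))}{b^3\varrho(b)},
\]
which is positive by Proposition \ref{prop:moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Combine the four statements above with the monotonicity in $\ell$ and the inequality $\lambda_{0,1}>\lambda_{0,2}$.
\end{proof}

\appendix

\section{Estimates for the radii}

The positive function $\sqrt\varrho\,y$ is the first Dirichlet eigenfunction on $(a,b)$, with eigenvalue $1$, of
\begin{equation}\label{V}
-\partial^2+V,\qquad V=\frac{t^2}4+\frac{N(N-2)}{4t^2}-\frac{N+1}2 .
\end{equation}

\subsection{A reflection lemma}

For a smooth function $g>0$ on $[a,b]$, put
\[
B=g\xi-g'=-g\,\bigl(\log(\varrho g)\bigr)',\qquad C=g\,\cL g .
\]
Call $t_-\le t_+$ a \emph{pair} if $\int_a^{t_-}dt/g=\int_{t_+}^bdt/g$.

\begin{lemma}\label{lem:reflect}
If $C>0$, then neither of the following can hold for all pairs:
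\begin{enumerate}
\item[(i)] $B(t_-)+B(t_+)<0$ and $C(t_-)\ge C(t_+)$;
\item[(ii)] $B(t_-)+B(t_+)>0$ and $C(t_-)\le C(t_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinate $\int dt/g$, the function $z=y/g$ solves $z''-Bz'+Cz=0$. Let $z_-$ and $z_+$ be its two halves, parametrized by $[0,S]$ starting from $a$ and from $b$. Then
\[
z_\pm''+b_\pm z_\pm'+C_\pm z_\pm=0,\qquad z_\pm(0)=0,\quad z_\pm'(0)=1,\quad z_-(S)=z_+(S),
\]
where $b_\pm=\pm B(t_\pm)$ and $C_\pm=C(t_\pm)$. The two cases differ by exchanging the halves, so suppose that $b_->b_+$ and $C_-\ge C_+$. The Wronskian $\mathcal W=z_-z_+'-z_+z_-'$ satisfies
\[
\mathcal W'+b_-\mathcal W\ge(b_--b_+)z_-z_+',\qquad \mathcal W'+b_+\mathcal W\ge(b_--b_+)z_+z_-' .
\]
Since $C>0$, the function $z$ has just one critical point. So one of $z_\pm'$ is positive on $(0,S)$, and the corresponding inequality gives $\mathcal W>0$. Thus $z_+/z_-$ is strictly increasing. But it equals $1$ at both ends.
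\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
If $b^2>\frac32(N+4)$, then $ab<N$ and $(b-N/b)^2<\frac{15}2$.
\end{lemma}

\begin{proof}
As $\frac32(N+4)\ge(\sqrt N+\sqrt2)^2$, \eqref{contain} gives $(b-a)^2>2$. Suppose that $ab\ge N$, and take $g=t+c$ with $c=a+b$. Then
\[
C=N+c^2+c\,(t+N/t),\qquad B=t^2-N-1+c\,(t-N/t).
\]
Pairs satisfy $(t_-+c)(t_++c)=(a+c)(b+c)$. So their sum $\Sigma$ and product $\Pi$ satisfy $\Sigma\le c$ and $\Pi=ab+c(c-\Sigma)\ge N$. Hence $C(t_-)\le C(t_+)$. Since $c\Sigma\ge4\Pi$,
\begin{align*}
B(t_-)+B(t_+)&=\Sigma^2-2\Pi-2N-2+c\Sigma(1-N/\Pi)\ge\Sigma^2+2\Pi-6N-2\\
&=(c-\Sigma)^2+(b-a)^2+6(ab-N)-2>0 .
\end{align*}
This contradicts Lemma \ref{lem:reflect}, so $ab<N$.

If the second claim fails, then $[a,b]$ contains the interval $[\alpha,\beta]$ with $\alpha\beta=N$ and $(\beta-\alpha)^2=\frac{15}2$. Test \eqref{V} with $q=(t-\alpha)(\beta-t)$, and write $\langle\cdot\rangle$ for the average with weight $q^2$. We have $\int q'^2/\int q^2=\frac43$ and $\langle t^2\rangle=N+\frac{15}7$, so
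\begin{equation}\label{rayleigh}
1\le\frac43+\frac{15}{28}-\frac{N+2}4+\frac{N(N-2)}4\langle t^{-2}\rangle .
\end{equation}
The function $q/t$ is invariant under $t\mapsto N/t$. Therefore
\[
\int(1-N/t^2)\,q^2\,dt=\frac12\int(t^2-N)(1-N^2/t^4)(q/t)^2\,dt\ge0 ,
\]
that is, $\langle t^{-2}\rangle\le1/N$. For $N\ge2$ the right side of \eqref{rayleigh} is then at most $\frac13+\frac{15}{28}<1$.

For $N=1$, \eqref{rayleigh} says that $\langle t^{-2}\rangle\le\frac{10}{21}$. Expand $t^{-2}$ about the midpoint $\sqrt{23/8}$. The odd terms average to zero and the even terms are positive, so
\[
\langle t^{-2}\rangle\ge\frac8{23}\Bigl(1+\frac37\cdot\frac{15}{23}+\frac5{21}\cdot\frac{15^2}{23^2}\Bigr)>0.48>\frac{10}{21}.
\]
In both cases we have a contradiction.
\end{proof}

\subsection{Lower bounds for $N\ge8$}

For $T>0$ and $0\le x<\sqrt{3T/2}$, set
\begin{equation}\label{conic}
m=\sqrt{T+x^2/3},\qquad t_\pm(x)=m\pm x,\qquad g(t)=\sqrt{t^2+2T}.
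\end{equation}
The points $(t_-,t_+)$ parametrize the conic $t_-^2+4t_-t_++t_+^2=6T$, and
\begin{equation}\label{jac}
g(t_\pm)=\frac{3m\pm x}{\sqrt3},\qquad\Bigl|\frac{dt_\pm}{dx}\Bigr|=\frac{g(t_\pm)}{\sqrt3\,m}.
\end{equation}
For this $g$, the function $C=N+2T+2T/g^2$ is positive and decreasing. With $\mu=2x^2/(3T)$, substitution gives
\[
B(t_-)+B(t_+)=2\sqrt3\,\Bigl[T(1+\mu)-\frac N{1-\mu}-\frac1{3+\mu}\Bigr].
\]
Now use $\frac1{1-\mu}\ge1+\mu+\mu^2$ and $\frac1{3+\mu}\ge\frac13-\frac\mu9$. If $N\ge8$ and $T\le N+0.32$, we get
\begin{equation}\label{Bneg}
B(t_-)+B(t_+)\le-2\sqrt3\,\bigl(8\mu^2-0.44\mu+\tfrac1{75}\bigr)<0 .
\end{equation}

\begin{lemma}\label{lem:large}
If $N\ge8$, then $a^2+4ab+b^2>6(N+0.32)$ and $b-a>2\sqrt{1.32}$.
\end{lemma}

\begin{proof}
Take $6T=a^2+4ab+b^2$. Then $(a,b)$ lies on the conic, and by \eqref{jac} the pairs of Lemma \ref{lem:reflect} are the points $t_\pm(x)$. That lemma and \eqref{Bneg} exclude $T\le N+0.32$.

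For the width, put $k=\sqrt{N(N-2)}$. By \eqref{V}, the lowest Dirichlet eigenvalue of $-\partial^2+\frac14(t-k/t)^2$ on $(a,b)$ is
\[
2+\frac1{2(N-1+k)}<2.036 .
\]
The set of $t>0$ where this potential is less than $x^2$ is an interval of length exactly $2|x|$. Symmetric decreasing rearrangement preserves $\int h^2$, does not increase $\int h'^2$, and does not decrease the integral of $h^2$ over a set when that set is replaced by the centered interval of the same length \cite{LL}. Hence the lowest Dirichlet eigenvalue of $-\partial^2+x^2$ on $|x|<\frac12(b-a)$ is also less than $2.036$.

The even solution of $-h''+x^2h=2.036\,h$ is
\[
h=e^{-x^2/2}\Bigl(1-\sum_{j\ge1}c_jx^{2j}\Bigr),\qquad c_1=0.518,\qquad\frac{c_{j+1}}{c_j}=\frac{4j-1.036}{(2j+1)(2j+2)} .
\]
At $x^2=1.32$ the first four terms of the sum total less than $0.993$. The fourth is less than $0.018$, and each later term is less than a quarter of the preceding one. So $h>0$ for $x^2\le1.32$, and the interval must be longer than $2\sqrt{1.32}$.
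\end{proof}

\subsection{The lower bound for $N\le7$}

\begin{lemma}\label{lem:small}
For $1\le N\le7$ we have $b>\beta$, with $\beta$ as in the following table.
\[
\begin{array}{c|c|c|c|c|c|c}
N&\beta^2&t_1&W&w(\sqrt n)>&w(\beta)>&S>\\\hline
1&6.80&0.212&0.462&1.4&0.466&3.020\\
2&8.29&0.515&0.3317&0.7&0.3325&3.505\\
3&9.77&0.755&0.603&1.3&0.605&4.004\\
4&11.23&0.970&1.232&2.5&1.241&4.509\\
5&12.68&1.170&2.783&5.5&2.803&5.026\\
6&14.10&1.360&6.846&13&6.901&5.532\\
7&15.50&1.535&18.14&35&18.27&6.033
\end{array}
\]
\end{lemma}

The middle columns are explained in the proof. The last column is used in Appendix \ref{app:moment}.

\begin{proof}
We construct $w=\varrho f$ such that $\cL f\le0$, $w(a)\ge-W$, and $w>0$ on $[\sqrt n,\beta]$. This suffices. By the second identity in \eqref{green}, $w(b)\le W$. By the first, $w$ has no local minimum inside $[\sqrt n,\beta]$, so the table gives $w>W$ on that interval. Since $b>\sqrt n$, it follows that $b>\beta$.

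\textbf{The case $2\le N\le7$.} Let $c=\sqrt{N+2}-2\in[0,1]$ and $\sigma=t-c$. For $t\ge t_1$ take the increasing function
\[
f=t-\frac N{(c+4)^2}\Bigl(c+\frac8\sigma\Bigr).
\]
Using $N=c^2+4c+2$, one finds
\[
\cL f=-\frac{Nc}{(c+4)^2}\cdot\frac{(\sigma-2)^4}{t\,\sigma^3}\le0 .
\]
In every row, evaluation at $t_1$ gives $\sigma>\frac12$, $w<0$ and
\begin{equation}\label{row}
0.01<(\log|w|)'(t_1)<0.03,\qquad 1.0005\,|w(t_1)|<W .
\end{equation}
Extend $w$ by the negative constant $w(t_1)$ for $t<t_1$. There $\cL f<0$ by \eqref{green}. The corner at $t_1$ is concave because $w'(t_1+)<0$. Thus $\cL f\le0$ as a measure, which is enough for \eqref{green}.

Write $-\sigma f=(\sigma_0-\sigma)(\sigma+\sigma_1)$, where $\sigma_1>0$ and $0<\sigma_0<1.2$. For $\frac12\le\sigma<\sigma_0$ we have $t\le(1+2c)\sigma\le\sqrt{2N}\,\sigma$ and $\sigma_0-\sigma\le\sqrt2\,\sigma$. Therefore
\[
(\log|w|)''\le-1-\frac N{t^2}-\frac1{(\sigma_0-\sigma)^2}+\frac1{\sigma^2}\le-1 .
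\]
By \eqref{row}, $|w|\le e^{0.03^2/2}|w(t_1)|<W$ wherever $w<0$.

\textbf{The case $N=1$.} With $\tau=t^2/2$, take the Frobenius solution of $\cL f=0$ given by
\[
f=\sum_{k\ge0}m_k\tau^k(\log\tau+c_k),\qquad m_{k+1}=\frac{k-\frac12}{(k+1)^2}\,m_k,\qquad c_{k+1}=c_k+\frac1{k-\frac12}-\frac2{k+1},
\]
where $m_0=1$ and $c_0=\frac32$. For $k\ge1$ we have $m_k<0$ and $c_k\le-\frac32$. So for $\tau\le e^{3/2}$, every partial sum is a lower bound for $f$. In particular $f>0$ on $[\sqrt2,\beta]$, and the terms with $k\le6$ give the tabulated bounds for $w(\sqrt n)$ and $w(\beta)$.

On $(0,1)$, which contains $a$, use $f\ge f_1:=\log\tau+\frac32+\frac\tau2(\frac52-\log\tau)$. There $(tf_1)''=\frac2t+\frac54t-\frac32t\log\tau>0$. So $w_1=e^{-t^2/2}\,tf_1$ is negative on an interval, on which $(\log|w_1|)''\le-1$. Inequalities \eqref{row} hold for $w_1$, and as before $w(a)\ge w_1(a)\ge-W$.
\end{proof}

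\section{The sign of the moment}\label{app:moment}

\begin{proposition}\label{prop:moment}
For every $N\ge1$, $\Phi(b)>\Phi(a)$.
\end{proposition}

\begin{proof}
\textbf{The case $N\le7$.} Repeated integration by parts in \eqref{Phi} gives
\[
\Phi(\beta)\ge\beta^5\varrho(\beta)\Bigl(\frac{2S}{N+5}-1\Bigr),\qquad S=1+\sum_{k=1}^{10}\frac{\beta^{2k}}{(N+7)(N+9)\cdots(N+5+2k)} .
\]
The last column of the table shows that $2S>N+5$. Lemma \ref{lem:small} and \eqref{contain} then give $\Phi(b)>\Phi(\beta)>0>\Phi(a)$.

\textbf{The case $N\ge8$.} Use \eqref{conic} with $T=N+0.32$. Define $x_1$ by $t_-(x_1)=a$, and put $x_0=\sqrt{1.32}$ and $d=\max(x_0,x_1)$. We claim that $a\ge t_-(d)$ and $b>t_+(d)$. If $d=x_1$, this is the first bound of Lemma \ref{lem:large}. If $d=x_0$, it follows from the second. Since $t_+(d)^2>N+3$,
\[
\Phi(b)-\Phi(a)\ge\Phi(t_+(d))-\Phi(t_-(d))=\int_0^d(P_+\omega_++P_-\omega_-)\,dx,
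\]
where $P_\pm=t_\pm^4(t_\pm^2-N-3)$ and $\omega_\pm=\varrho(t_\pm)\,|dt_\pm/dx|$.

By \eqref{jac} and \eqref{Bneg}, the function $\vartheta=\frac12\log(\omega_+/\omega_-)$ increases from $0$, since $2\vartheta'=-(B(t_-)+B(t_+))/(\sqrt3\,m)$. Also $P_+\ge P_-$, because $t_-^2+t_+^2\ge2T\ge\frac43(N+3)$. Hence
\[
P_+\omega_++P_-\omega_-\ge2\,p\,G\cosh\vartheta,\qquad p=\tfrac12(P_++P_-),\qquad G=\sqrt{\omega_+\omega_-}.
\]
Put $X=x^2$ and $\kappa=N+3-T=2.68$. From $t_-t_+=T-\frac23X$ and $t_-^2+t_+^2=2T+\frac83X$ we obtain
\begin{gather*}
p=T^2\Bigl(\frac{28}3X-\kappa\Bigr)+T\Bigl(\frac{200}9X^2-\frac{20}3\kappa X\Bigr)+\frac{208}{27}X^3-\frac{28}9\kappa X^2,\\
G^2=\frac{9T+2X}{9T+3X}\Bigl(T-\frac23X\Bigr)^Ne^{-T-4X/3}.
\end{gather*}
As a polynomial in $X$, $p$ has a negative constant term and positive remaining coefficients. So it changes sign exactly once, at a point $x_*<x_0$. For $X\le1.32$,
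\[
-\frac{d}{dX}\log G\le\frac23+\frac N{3N-1.68}+\frac1{18T}<1.04 .
\]
Thus $H=e^{1.04X}G\cosh\vartheta$ is increasing on $[0,x_0]$, and
\[
\Phi(b)-\Phi(a)\ge2\int_0^{x_0}p\,H\,e^{-1.04X}dx\ge2H(x_*)\int_0^{x_0}p\,e^{-1.04X}dx .
\]
To four decimals, the integrals $\int_0^{x_0}X^je^{-1.04X}dx$ for $j=0,1,2,3$ are $0.7843$, $0.2371$, $0.1572$ and $0.1340$. The first is a value of the error function, and the others follow from it by parts. Therefore
\[
\int_0^{x_0}p\,e^{-1.04X}dx>0.11\,T^2-0.75\,T-0.28>0\qquad\text{for }T\ge8 .\qedhere
\]
\end{proof}

\end{document}
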